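\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\floatname{algorithm}{Procedure}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\WMMS}{{\tt WMMS}}
\newcommand{\APS}{{\tt APS}}
\newcommand{\PS}{{\tt PS}}

\begin{document}

\title{Weighted Fair Division with Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to $n$ agents with unequal entitlements, using the
weighted maximin share as the benchmark. The best fraction of this share that can be guaranteed is
known to be $\frac1n$ for additive valuations, and this was recently extended to XOS valuations.
We settle the problem for all subadditive valuations: every agent can receive $\frac1n$ of its
weighted maximin share, which is optimal for every $n$. The same allocation gives every agent
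$\frac1n$ of its anyprice share. It can be found with $O(n^2m)$ value queries, where $m$ is the
number of items, by an algorithm that never computes a share. For such algorithms the
fraction $\frac1n$ is optimal even when the entitlements are equal.
\end{abstract}

\section{Introduction}
Suppose that $m$ indivisible items must be divided amongst $n$ agents whose claims are of different
strengths. Heirs may be due different portions of an estate, partners may own different stakes in a
firm, and the parties in a coalition may hold different numbers of seats. What can each agent be promised?

When the claims are equal, the standard benchmark is the {\em maximin share} of Budish~\cite{Bud11}.
This is the value an agent can secure by splitting the items into $n$ bundles and keeping the worst.
The full share cannot always be provided~\cite{KPW18}, so research has concentrated on finding the
largest fraction of it that can. Ghodsi et al.~\cite{GHS22} studied this question across the
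hierarchy of complement-free valuations,
$$\text{additive}\ \subset\ \text{submodular}\ \subset\ \text{fractionally subadditive (XOS)}\ \subset\ \text{subadditive}.$$
The last step in the hierarchy has been the hardest. For XOS valuations a constant fraction was
obtained in~\cite{GHS22}, and Li and Sun~\cite{LS26} have raised it to $\frac{5}{16}$. For subadditive
valuations a constant was found only very recently: Neogi, Pashkovich and Swamy~\cite{NPS26} prove
$\frac19$, and Feige and Fine~\cite{FF26} prove $\frac18$. The upper bound for both classes
is~$\frac12$~\cite{GHS22}.

Farhadi et al.~\cite{FGH19} extended the maximin share to unequal claims. An agent now cuts one bundle for
each claimant and tries to make the values of the bundles proportional to the entitlements. The resulting
benchmark is the {\em weighted maximin share}. For additive valuations, they proved that a round-robin
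procedure guarantees a $\frac1n$ fraction of it and that no larger fraction is possible. They also
showed that the fraction rises to $\frac12$ if no single item is worth more than an agent's share.
Chen, Li, Luo and Zhang~\cite{CLLZ26} recently extended the guarantee of $\frac1n$ to XOS valuations.

This leaves the top of the hierarchy. Does anything have to be given up in passing from XOS to
subadditive valuations? Standard tools give a fraction of $\frac{1}{2n-1}$, as we explain in
Section~\ref{sec:simple}, but to our knowledge the optimal fraction was not known. There is
reason to expect a loss. A subadditive valuation need not have a good additive lower bound, and
its marginal values may say nothing about which bundles are valuable.

\subsection{Our Results.}
We show that there is no loss. The model is described in Section~\ref{sec:model}, where we also
define a stronger benchmark, the {\em priority share}, which depends only on the order of the
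entitlements. Our main result, proved in Section~\ref{sec:lower}, is that all agents can receive their
priority shares simultaneously, for arbitrary monotone valuations. For subadditive valuations this gives each
agent $\frac1n$ of its weighted maximin share.

The same allocation gives each agent $\frac1n$ of its {\em anyprice share}~\cite{BEF24}, the other
standard benchmark for unequal entitlements. This is optimal for two agents, by the upper bound
in~\cite{GHS22}. It also exceeds the guarantee of $(1-o(1))\frac{\log\log m}{\log m}$ due to Feige and
Grinberg~\cite{FG25} when the number of items is large relative to the number of agents.

In Section~\ref{sec:upper} we recall why $\frac1n$ cannot be improved. We also show that the
guarantee of $\frac12$ in~\cite{FGH19} does not extend to XOS valuations: under the same restriction on
the items, the fraction can be as small as $\frac{1}{\sqrt n}$.
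In Section~\ref{sec:fast} we turn the existence proof into a strongly polynomial algorithm, with no loss in
the guarantee. We then show that no algorithm making polynomially many value queries does better, even with equal entitlements.

The proofs build on several known ideas. The alternating paths are those of the lone divider
method~\cite{Kuh67,AS22}. Serving agents with bundles that are as small as possible is the basis of the
algorithm of Li and Vetta~\cite{LV18} for hereditary set systems, and of the minimal envied subsets of
Chaudhury et al.~\cite{CKMS21}. Hummel~\cite{Hum24} combined minimal bundles with the lone divider method.
Our algorithm also uses the technique from~\cite{LV18} of starting with overestimates of the shares and lowering
the estimate of an agent who cannot be served. The additional point here concerns the agent of lowest
priority in a stuck alternating tree. That agent can afford to ignore one item from each
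bundle in the tree, and it does not want the bundles outside the tree.

\section{The Weighted Maximin Share Problem}\label{sec:model}
In this section we define the problem and the priority share. We then give a simple analysis
that comes within a factor two of the optimal guarantee.

\subsection{The Model.}
There is a set $I=\{1,\dots,n\}$ of agents and a set $J$ of $m$ items. Agent $i$ has an
{\em entitlement} $w_i>0$, where $\sum_i w_i=1$. Throughout, the agents are numbered so that
$$w_1\ \ge\ w_2\ \ge\ \cdots\ \ge\ w_n .$$
Agent $i$ also has a valuation $v_i:2^J\to\mathbb{R}_{\ge 0}$. Every valuation satisfies $v_i(\emptyset)=0$ and is
{\em monotone}, that is, $v_i(S)\le v_i(S')$ whenever $S\subseteq S'$. A valuation is {\em subadditive} if
$v_i(S\cup S')\le v_i(S)+v_i(S')$ for all $S$ and $S'$. It is {\em XOS} if it is the maximum of
finitely many non-negative additive functions. An {\em allocation} gives the agents pairwise disjoint bundles
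$S_1,\dots,S_n$. By monotonicity, any items left over may be handed out arbitrarily.

The {\em weighted maximin share} of agent $i$ is
$$\WMMS(i)\ =\ \max_{(P_1,\dots,P_n)}\ \min_{j\in I}\ \frac{w_i}{w_j}\cdot v_i(P_j),$$
where the maximum is over ordered partitions of $J$. With equal entitlements this is the ordinary maximin
share. We seek the largest $\alpha$ for which there is always an allocation with
$v_i(S_i)\ge\alpha\cdot\WMMS(i)$ for every agent $i$.

The {\em anyprice share} of agent $i$ is
$$\APS(i)\ =\ \min_{p}\ \max\Big\{v_i(S)\ :\ \sum_{g\in S}p_g\le w_i\Big\},$$
where the minimum is over non-negative item prices $p$ that sum to one.

We need only one property of these shares. It says that agent $i$ can tolerate the loss of any $i-1$ items.

\begin{lemma}\label{lem:remove}
If $Z\subseteq J$ and $|Z|\le i-1$, then $v_i(J\setminus Z)\ge\max\{\WMMS(i),\APS(i)\}$.
\end{lemma}
\begin{proof}
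Let $(P_1,\dots,P_n)$ be a partition attaining $\WMMS(i)$. The parts $P_1,\dots,P_i$ are disjoint, so
some $P_j$ with $j\le i$ avoids $Z$. Since $w_j\ge w_i$, we have
$$v_i(J\setminus Z)\ \ge\ v_i(P_j)\ \ge\ \frac{w_j}{w_i}\cdot\WMMS(i)\ \ge\ \WMMS(i).$$
The bound for the anyprice share is immediate if $Z=\emptyset$. Otherwise, put a price of $1/|Z|$ on each item of $Z$
and a price of zero on the other items. The ordering of the agents gives $w_i\le 1/i<1/|Z|$. Hence every bundle that agent $i$
can afford lies in $J\setminus Z$. \qed
\end{proof}

\subsection{The Priority Share.}
An {\em $i$-cut} consists of a set $Z$ of at most $i-1$ items, together with a partition of $J\setminus Z$ into
at most $n$ {\em pieces}, some of which may be empty. The {\em priority share} of agent $i$ is
$$\PS(i)\ =\ \min_{i\text{-cuts}}\ \ \max_{\text{pieces }Q}\ v_i(Q).$$
In words, an adversary confiscates one item for each agent of higher priority and cuts up the rest. Agent $i$ then
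chooses its favourite piece.

\begin{lemma}\label{lem:ps}
If $v_i$ is subadditive, then $\PS(i)\ge\frac1n\cdot\max\{\WMMS(i),\APS(i)\}$.
\end{lemma}
\begin{proof}
Take an $i$-cut attaining $\PS(i)$. Its pieces cover $J\setminus Z$, and each has value at most $\PS(i)$. By
subadditivity, $v_i(J\setminus Z)\le n\cdot\PS(i)$. Now apply Lemma~\ref{lem:remove}. \qed
\end{proof}

\subsection{A Simple Analysis.}\label{sec:simple}
Let us first see what known tools provide. A partial allocation is {\em envy-free up to one item} (EF1) if, for all agents $i$ and $j$ with
$S_j\ne\emptyset$, some $g\in S_j$ satisfies $v_i(S_j\setminus\{g\})\le v_i(S_i)$. For monotone valuations, the envy-cycle
procedure of Lipton et al.~\cite{LMMS04} extends any EF1 partial allocation to an EF1 allocation of all the
items, without decreasing the value of any agent.

\begin{proposition}\label{prop:simple}
For subadditive valuations, there is an allocation with $v_i(S_i)\ge\frac{1}{2n-1}\cdot\WMMS(i)$ for every agent $i$.
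\end{proposition}
\begin{proof}
Let the agents, in the order $1,\dots,n$, each take their most valuable remaining item, if there is one. The result is EF1.
Complete it with the envy-cycle procedure.

Fix an agent $i$, and let $Z$ be the set of items taken by agents $1,\dots,i-1$ in the first step. Each item outside $Z$ was
available to agent $i$ in that step, so it has value at most $v_i(S_i)$. By EF1, each non-empty $S_j$ with $j\ne i$ consists of a
set of value at most $v_i(S_i)$ and one further item. Thus $J\setminus Z$ is covered by at most $2n-1$ sets, each of value at most $v_i(S_i)$.
The result follows from subadditivity and Lemma~\ref{lem:remove}. \qed
\end{proof}

\section{An Optimal Lower Bound}\label{sec:lower}
We now remove the factor two.

\begin{theorem}\label{thm:main}
For arbitrary monotone valuations, there is an allocation with $v_i(S_i)\ge\PS(i)$ for every agent $i$.
\end{theorem}

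Combining this with Lemma~\ref{lem:ps} gives the guarantee we want.

\begin{corollary}\label{cor:main}
For subadditive valuations and arbitrary entitlements, there is an allocation in which every agent $i$ receives value at least
$\frac1n\cdot\max\{\WMMS(i),\APS(i)\}$.
\end{corollary}

We begin with the intuition. The loss in Proposition~\ref{prop:simple} arises because agent $i$ may have to split off one item from each
of $n-1$ bundles. Lemma~\ref{lem:remove} allows it to ignore only $i-1$ items, so each of the others
is charged as an extra piece. We would like a partial allocation in which some agent $k$ needs to split at most $k-1$ bundles.

To find one, we serve as many agents as possible, using as few items as possible. If an agent is left out, we
look at all the agents who could pass bundles back to it along an alternating path. If there are $t$ such
agents, counting the one left out, then together they hold $t-1$ bundles and want none of the other bundles.
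Moreover, one of them has index at least $t$. This is the agent~$k$ that we need.

\subsection{The Auxiliary Graph.}
We give the definitions for arbitrary {\em targets} $\tau_1,\dots,\tau_n\ge0$, since the algorithm in Section~\ref{sec:fast} will vary
them. Agent $i$ {\em accepts} a set $S$ if $v_i(S)\ge\tau_i$. By monotonicity, an agent that accepts a set also accepts
all of its supersets.

A {\em state} consists of a set $A\subseteq I$ of {\em served} agents and pairwise disjoint bundles $S_j$, for $j\in A$, such that each
$j\in A$ accepts $S_j$. The {\em size} of the state is $\sum_{j\in A}|S_j|$, and its {\em pool} is
$R=J\setminus\bigcup_{j\in A}S_j$. Fix an ordering of the items. If $S_j$ is non-empty, we call its first item $g_j$ its {\em pivot}, and we call
$C_j=S_j\setminus\{g_j\}$ its {\em core}.

The {\em auxiliary graph} of the state is a directed graph on $I$. It has an arc from $i$ to $j$ whenever $j$ is served and $i$ accepts $S_j$.
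Given an unserved agent $r$, let $T$ be the set of agents reachable from $r$, including $r$ itself. Every arc ends at a served agent,
so $T\setminus\{r\}\subseteq A$.

\subsection{Two Exchanges.}
There are two ways to improve a state using the agents in $T$.

\begin{lemma}\label{lem:augment}
If some agent $i\in T$ accepts the pool, then there is a state with one more served agent.
\end{lemma}
\begin{proof}
Take a simple path $r=i_0,i_1,\dots,i_t=i$, where possibly $t=0$. For $0\le p<t$, give agent $i_p$ the bundle $S_{i_{p+1}}$. Give
agent $i$ the pool. The new bundles are disjoint and are accepted by their owners. Agent $r$ is now served, as is every agent that was served before. \qed
\end{proof}

\begin{lemma}\label{lem:shrink}
Suppose that $j\in T\setminus\{r\}$, that $S_j\neq\emptyset$, and that some agent $i\in T$ accepts the core $C_j$. Then there is a state
with the same number of served agents whose size is smaller by one.
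\end{lemma}
\begin{proof}
Again take a simple path $r=i_0,i_1,\dots,i_t=i$. There are two cases.

First, suppose that $j$ is not on the path. For $0\le p<t$, give agent $i_p$ the bundle $S_{i_{p+1}}$. Give agent $i$ the core $C_j$, and
leave agent $j$ unserved. Thus $r$ replaces $j$ in the set of served agents.

Second, suppose that $j=i_s$. Then $s\ge1$, because $j\neq r$. For $s\le p<t$, give agent $i_p$ the bundle $S_{i_{p+1}}$. Give agent $i$ the core $C_j$.
This redistributes bundles only amongst $i_s,\dots,i_t$, so the set of served agents is unchanged.

In both cases each served agent accepts its new bundle. The collection of bundles is the same as before, except that $S_j$ has been
replaced by $C_j$. \qed
\end{proof}

We say that $r$ is {\em stuck} if the hypotheses of both lemmas fail. The next lemma shows that a stuck agent yields a cut.

\begin{lemma}\label{lem:stuck}
Suppose that $r$ is stuck, and let $k$ be the largest index in $T$. Then the sets
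\begin{equation}\label{eq:pieces}
R,\qquad C_j\ \ \text{for } j\in T\setminus\{r\},\qquad S_j\ \ \text{for } j\in A\setminus T
\end{equation}
are the pieces of a $k$-cut, and agent $k$ accepts none of them.
\end{lemma}
\begin{proof}
We first check that the cores in (\ref{eq:pieces}) are defined. Take $j\in T\setminus\{r\}$. Some agent of $T$ has an arc to $j$, and so
accepts $S_j$. If $S_j$ were empty, that agent would accept the pool, and $r$ would not be stuck. Hence $S_j\neq\emptyset$.

Let $Z=\{g_j: j\in T\setminus\{r\}\}$. The sets in (\ref{eq:pieces}) partition $J\setminus Z$. There are $|A|+1$ of them, and this is
at most $n$ because $r$ is unserved. Furthermore, $T\subseteq\{1,\dots,k\}$, so
$$|Z|\ =\ |T|-1\ \le\ k-1 .$$
Thus we have a $k$-cut.

Since $k\in T$ and $r$ is stuck, agent $k$ accepts neither the pool nor any of the cores in (\ref{eq:pieces}). If it accepted
$S_j$ for some $j\in A\setminus T$, then there would be an arc from $k$ to $j$. This would place $j$ in $T$, a contradiction. \qed
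\end{proof}

\subsection{Proof of the Optimal Bound.}
\begin{proof}[of Theorem~\ref{thm:main}]
Set $\tau_i=\PS(i)$ for every agent $i$. States exist, since we may take $A=\emptyset$. Choose a state with the maximum number of served agents and, subject to this, with
minimum size. Suppose for a contradiction that some agent $r$ is unserved. By Lemmas~\ref{lem:augment} and~\ref{lem:shrink} and the choice of state, $r$ is stuck.
Lemma~\ref{lem:stuck} then gives an agent $k$ and a $k$-cut in which every piece has value strictly less than $\PS(k)$ to agent $k$. This contradicts the definition of $\PS(k)$.
Therefore every agent is served. \qed
\end{proof}

\section{Upper Bounds}\label{sec:upper}
Corollary~\ref{cor:main} is tight for the weighted maximin share. This is due to Farhadi et al., and we include a
proof for completeness.

\begin{theorem}[\cite{FGH19}]\label{thm:upper}
For every $n\ge2$ and every $\alpha>\frac1n$, there is an instance with additive valuations in which no allocation gives
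every agent an $\alpha$ fraction of its weighted maximin share.
\end{theorem}
\begin{proof}
Let $0<\epsilon<\frac1n$, and set $w_2=\cdots=w_n=\epsilon$ and $w_1=1-(n-1)\epsilon$. There are $n$ {\em common} items and $n-1$ {\em filler} items.
Agent $1$ has value $w_1/n$ for each common item and $\epsilon$ for each filler. Every other agent has value $1$ for each common item and $0$ for each filler.

Placing all the common items in $P_1$ and one filler in each other part shows that $\WMMS(1)\ge w_1$. Placing one common item in each part shows that
$\WMMS(i)>0$ for $i\ge2$. So each of the agents $2,\dots,n$ must receive a common item. Agent $1$ then has value at most $w_1/n+(n-1)\epsilon$, which is less than
$\alpha\cdot w_1$ when $\epsilon$ is small. \qed
\end{proof}

In this example a common item is worth far more to agents $2,\dots,n$ than their shares. For additive valuations, ruling out such items
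raises the guarantee to $\frac12$~\cite{FGH19}. For XOS valuations it does not even give a constant.

\begin{theorem}\label{thm:sqrt}
For every $n\ge2$, there is an instance with XOS valuations in which $v_i(\{g\})\le\WMMS(i)$ for all agents $i$ and items $g$, and in which every allocation
gives some agent at most a $\frac{1}{\sqrt n}$ fraction of its weighted maximin share.
\end{theorem}
\begin{proof}
Let $K=\lceil\sqrt n\,\rceil$ and $L=K+n-1$. Set $w_1=K/L$ and $w_2=\cdots=w_n=1/L$. There are $L$ common items and $n-1$ fillers. For $i\ge2$, let $v_i(S)$ be the number $c(S)$ of
common items in $S$. Let
$$v_1(S)\ =\ \begin{cases}\max\{c(S)/L,\ 1/K\} & \text{if $S$ contains a filler,}\\ c(S)/L & \text{otherwise.}\end{cases}$$
This is the maximum of $c(S)/L$ and one additive function for each filler, so it is XOS.

Placing all the common items in $P_1$ and one filler in each other part gives $\WMMS(1)\ge1$. Placing $K$ common items in $P_1$ and one in each other part gives
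$\WMMS(i)\ge1$ for $i\ge2$. No item is worth more than $1$ to any agent, so the restriction on the items holds.

If some agent $i\ge2$ receives no common item, then it has value zero. Otherwise agent $1$ receives at most $K$ common items. Since $\sqrt n\le K\le\sqrt n+1$, its value is at most
$$\max\left\{\frac{K}{K+n-1},\ \frac1K\right\}\ \le\ \max\left\{\frac{\sqrt n+1}{\sqrt n+n},\ \frac{1}{\sqrt n}\right\}\ =\ \frac{1}{\sqrt n}.$$
This proves the theorem. \qed
\end{proof}

\section{A Polynomial Time Implementation}\label{sec:fast}
We now assume that each valuation is given by a {\em value oracle}, which returns $v_i(S)$ on input $S$. The exchanges in
Section~\ref{sec:lower} are easy to carry out. The difficulty is that the proof of Theorem~\ref{thm:main} uses the
shares $\PS(i)$ as targets, and we have no efficient way to compute them.

\subsection{Overview of the Algorithm.}
As in~\cite{LV18}, we begin with targets that are too high and lower them when necessary. There, an estimate is reduced by
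a factor $1-\delta$ and the allocation is restarted, which costs a factor $1-\delta$ in the guarantee. Two observations allow us to avoid this cost.

First, a stuck agent tells us exactly how far a target may be lowered. The $k$-cut in Lemma~\ref{lem:stuck} contains a piece of value at least
$\PS(k)$, so it is safe to reduce $\tau_k$ to the value of the best piece. Second, there is no need to restart. A state remains a
state when a target is lowered, and the new target forces progress, however small the reduction may be.

\subsection{The Algorithm.}
The method is given in Procedure~\ref{alg}.

\begin{algorithm}[h]
\caption{Allocation by Priority}\label{alg}
\begin{algorithmic}
\STATE {\tt Input:} Agents $1,\dots,n$ in order of priority, a set $J$ of items, and value oracles.
\STATE Set $A\leftarrow\emptyset$, and set $\tau_i\leftarrow v_i(J)$ for every agent $i$
\WHILE{$A\neq I$}
  \STATE Let $r$ be the unserved agent of smallest index, and let $T$ be the set of agents reachable from $r$
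  \IF{some agent in $T$ accepts the pool}
    \STATE {\em Augment:} apply the exchange of Lemma~\ref{lem:augment}
  \ELSIF{some agent in $T$ accepts a core $C_j$ with $j\in T\setminus\{r\}$}
    \STATE {\em Shrink:} apply the exchange of Lemma~\ref{lem:shrink}
  \ELSE
    \STATE {\em Lower:} let $k=\max T$, and set $\tau_k$ to the largest value $v_k(Q)$ of a set $Q$ in (\ref{eq:pieces})
  \ENDIF
\ENDWHILE
\RETURN $S_1,\dots,S_n$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For arbitrary monotone valuations, Procedure~\ref{alg} returns an allocation with $v_i(S_i)\ge\PS(i)$ for every agent $i$. It makes $O(n^2m)$ value queries and
$O(n^4m)$ other elementary operations.
\end{theorem}

For correctness, we claim that the bundles always form a state for the current targets, and that $\tau_i\ge\PS(i)$ for every $i$. Both statements hold at the start.
An exchange produces a new state and does not alter the targets. In a lowering step the agent $r$ is stuck, so Lemma~\ref{lem:stuck} applies. Agent $k$ accepts none of the pieces,
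so $\tau_k$ decreases and the bundles still form a state. The pieces come from a $k$-cut, so the new value of $\tau_k$ is at least $\PS(k)$. This proves the claim.
If the procedure halts, then every agent is served and $v_i(S_i)\ge\tau_i\ge\PS(i)$.

\subsection{The Running Time.}
It remains to count the steps. An augmenting step increases $|A|$, and no step decreases it. So there are exactly $n$ augmenting steps before the procedure halts. A shrinking step reduces the size of the state, which always lies between $0$
and $m$, and a lowering step leaves the size unchanged. Thus at most $m$ shrinking steps occur between consecutive augmenting steps. Altogether there are at most $n(m+1)$ exchanges.

\begin{lemma}\label{lem:lower}
At most $n$ lowering steps occur consecutively.
\end{lemma}
\begin{proof}
During a run of lowering steps, the bundles, the cores, the pool and the agent $r$ are fixed. No arc leaves the auxiliary graph, so no agent leaves $T$. After a lowering step, agent $k$
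accepts one of the sets in (\ref{eq:pieces}). If this set is the pool or a core, then the next step is an exchange. Otherwise it is a bundle $S_j$ with $j\notin T$. In that case the arc from $k$ to $j$ appears and
$T$ grows. This can happen at most $n-1$ times. \qed
\end{proof}

Hence the procedure halts after $O(n^2m)$ iterations. We store the value that each agent has for the pool, for each bundle and for each core. An exchange creates just three new sets: a bundle, its core
and the new pool. So it requires at most $3n$ queries and $O(n+m)$ work to write the sets down. If the bundles and the pool are kept as linked lists in the fixed order of the items, with items returned to the pool
merged in only when the pool becomes a bundle, the cost of maintaining the sets is $O(m\log m)$ per augmenting step and $O(1)$ per shrinking step. Even this sorting is unnecessary: the proofs work for any choice of pivots
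that is kept fixed while a bundle is unchanged, so we may take the head of each list as its pivot and spend $O(n)$ per exchange. A lowering step requires no queries. Given the stored values, an iteration takes $O(n^2)$ operations.
This completes the proof of Theorem~\ref{thm:alg}.

We remark that each target is the value of a known set. So the procedure only ever asks an agent which of two sets it prefers. It also uses the entitlements only through their order.

\subsection{A Matching Query Bound.}
With equal entitlements, allocations giving a constant fraction of the maximin share exist~\cite{FF26,NPS26}. However, they cannot be found with value queries. The proof
is an application of the hidden partition technique of Mirrokni, Schapira and Vondr\'ak~\cite{MSV08}.

\begin{theorem}\label{thm:query}
Let $0<\epsilon<1$, and consider any deterministic or randomized algorithm that makes at most $q$ value queries. There is an instance with $n$ agents, $m$ items, equal entitlements and identical XOS valuations on which,
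with probability at least $1-(q+2)\,n\,e^{-\epsilon^2m/(3n^2)}$, some agent receives at most a $\frac{1+\epsilon}{1-\epsilon}\cdot\frac1n$ fraction of its maximin share.
\end{theorem}
\begin{proof}
Place each item independently and uniformly in one of the sets $P_1,\dots,P_n$. Let $f(\emptyset)=0$ and, for $S\neq\emptyset$, let
$$f(S)\ =\ \frac{1+\epsilon}{n}\cdot\max\left\{|S|,\ \frac mn\right\}.$$
Every agent has the valuation $v(S)=\max\{f(S),\,|S\cap P_1|,\dots,|S\cap P_n|\}$. This is XOS, because a function that is constant on the non-empty sets is a maximum of additive functions, one for each item.

Fix a non-empty set $S$. The mean of $|S\cap P_j|$ is at most $f(S)/(1+\epsilon)$, and this quantity is at least $m/n^2$. Write $\eta=n\,e^{-\epsilon^2m/(3n^2)}$. By the Chernoff bound and a union bound over $j$,
the probability that $v(S)\ne f(S)$ is at most $\eta$. Similarly, the probability that some $P_j$ has fewer than $(1-\epsilon)m/n$ items is at most $\eta$.

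Now fix the random choices of the algorithm and answer its queries according to $f$. This determines at most $q$ queried sets and an allocation, none of which depend on the partition. Some bundle $S$ in this allocation has at most $m/n$ items.
With probability at least $1-(q+2)\eta$, the functions $v$ and $f$ agree on $S$ and on all the queried sets, and every $P_j$ has at least $(1-\epsilon)m/n$ items. In this event the algorithm returns the same allocation when it is run on $v$.
The owner of $S$ receives value at most $(1+\epsilon)m/n^2$, whereas its maximin share is at least $(1-\epsilon)m/n$. Averaging over the random choices of the algorithm and over the partition, some fixed partition has the stated property. \qed
\end{proof}

For fixed $n$ and $\epsilon$, and $q$ polynomial in $m$, this probability tends to one as $m$ grows. With equal entitlements the anyprice share is at least the maximin share~\cite{BEF24}. Therefore, amongst algorithms that make
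polynomially many value queries, the fraction $\frac1n$ achieved by Procedure~\ref{alg} is optimal for the maximin share, the weighted maximin share and the anyprice share.

\section{Conclusion}
We have shown that the optimal guarantee for the weighted maximin share is exactly $\frac1n$ in every class of the complement-free hierarchy, and that it can be achieved in strongly polynomial time.
Three questions remain. The first concerns subadditive instances in which no item is worth more than an agent's share. By Corollary~\ref{cor:main} and Theorem~\ref{thm:sqrt}, the optimal fraction there lies between
$\frac1n$ and $\frac{1}{\sqrt n}$. The second is whether agents of low priority can be promised more. The example in Theorem~\ref{thm:upper} holds only the first agent to a $\frac1n$ fraction, and it would be interesting to know whether each
agent $i$ can receive a $\frac{1}{n-i+1}$ fraction at the same time. The third is the optimal fraction for equal entitlements when computation is unrestricted. Our results do not narrow the gap between $\frac18$ and $\frac12$ for that problem, and
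Theorem~\ref{thm:query} shows that no efficient algorithm based on value queries can do so.

\end{document}
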